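\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Manifold constrained integrals with $(p,q)$-growth]{Partial regularity and nowhere continuous minimizers for manifold constrained integrals with $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every closed connected target manifold and every dimension $n\ge3$, we find the optimal bound on $q/p$ for the partial regularity of minimizers of autonomous integrals with $(p,q)$-growth. If the target is $(n-2)$-connected, the bound is $q/p\le n/(n-1)$. For every other target there are smooth convex integrands, with $q/p$ arbitrarily close to $1$, that have nowhere continuous minimizers.
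\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the regularity of minimizers of the autonomous integral
\begin{equation}\label{functional}
\mathcal F(u;\Omega):=\int_\Omega F(Du)\,dx,\qquad u:\Omega\to M,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, and $M\subset\R^N$ is a smooth, compact, connected submanifold of positive dimension and without boundary.

Let $1<p\le q<\infty$ and put $h_s(\xi):=(1+|\xi|^2)^{s/2}-1$. The integrand $F\in C^2(\R^{N\times n})$ is subject to the growth condition
\begin{equation}\label{growth}
0\le F(\xi)\le L(1+|\xi|^q)
\end{equation}
and to a strong form of the $W^{1,p}$-quasiconvexity of Ball and Murat \cite{BM}. Namely, with $B$ the unit ball of $\R^n$, for every $K>0$ there is $\nu_K>0$ such that
\begin{equation}\label{qc}
\int_B\big(F(A+D\varphi)-F(A)\big)\,dx\ge\nu_K\int_B h_p(D\varphi)\,dx
\end{equation}
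whenever $|A|\le K$ and $\varphi\in W^{1,p}_0(B;\R^N)$. Both conditions hold for any nonnegative $F$ with the usual $(p,q)$-ellipticity
\begin{equation}\label{ell}
\nu(1+|\xi|^2)^{\frac{p-2}2}|\eta|^2\le D^2F(\xi)[\eta,\eta]\le L(1+|\xi|^2)^{\frac{q-2}2}|\eta|^2,\qquad \nu>0 .
\end{equation}

A map $u\in W^{1,p}_{\rm loc}(\Omega;M)$ is a \emph{local minimizer} if $F(Du)\in L^1_{\rm loc}(\Omega)$ and $\mathcal F(u;\Omega')\le\mathcal F(w;\Omega')$ for all open $\Omega'\Subset\Omega$ and all $M$-valued $w\in u+W_0^{1,p}(\Omega';\R^N)$. It is \emph{partially regular} if there is an open set $\Omega_0\subset\Omega$ with $|\Omega\setminus\Omega_0|=0$ such that $u\in C^{1,\alpha}_{\rm loc}(\Omega_0;M)$ for all $\alpha<1$.

For $p=q$, partial regularity goes back to Schoen--Uhlenbeck \cite{SU}, Hardt--Lin \cite{HL} and Luckhaus \cite{Lu}. Quasiconvex integrands were treated by Hopper \cite{Ho}, under a connectivity assumption on $M$. For $p<q$ and without the constraint, minimizers are partially regular as soon as $q$ is close enough to $p$. We ask whether this principle survives the constraint and, if so, which bound on $q/p$ is the right one.

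We begin with the positive result.

\begin{theorem}\label{T:reg}
Let $1<p\le q\le\frac{np}{n-1}$ and let $F$ satisfy \eqref{growth} and \eqref{qc}. Then every local minimizer of \eqref{functional} is partially regular in each of the following cases:
\begin{itemize}
\item[i)] $p\ge n-1$;
\item[ii)] $\pi_i(M)=0$ for all integers $i$ with $1\le i\le q-1$;
\item[iii)] for some integer $k$ with $1\le k\le n-2$,
\begin{equation}\label{gapk}
k<p\le q<k+1\qquad\text{and}\qquad\frac{q-k}{p-k}<\frac{n-k}{n-k-1}.
\end{equation}
\end{itemize}
\end{theorem}

In cases i) and iii) the target is arbitrary. The next theorem shows that regularity can be lost completely when the interval $(p,q]$ contains an integer, however short the interval is.

\begin{theorem}\label{T:irr}
Let $k$ be an integer with $1\le k\le n-2$, and let $1<p<k+1$. Suppose that one of the following holds:
\begin{itemize}
\item[i)] $q\ge k+1$ and $\pi_k(M)\ne0$;
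\item[ii)] $q>k+2$ and $\dim M\ge k+1$.
\end{itemize}
Then there are a nonnegative $F\in C^\infty(\R^{N\times n})$ satisfying \eqref{ell}, a local minimizer $u:B\to M$ and a number $c>0$ such that the essential oscillation of $u$ is at least $c$ on every nonempty open subset of $B$.
\end{theorem}

Together, the two results answer our question for all targets.

\begin{theorem}\label{T:sharp}
Let $n\ge3$ and $\kappa>1$. The following statements are equivalent.
\begin{itemize}
\item[i)] Whenever $1<p\le q\le\kappa p$ and $F$ satisfies \eqref{growth} and \eqref{qc}, all $M$-valued local minimizers are partially regular.
\item[ii)] Whenever $1<p\le q\le\kappa p$ and $F\ge0$ is smooth and satisfies \eqref{ell}, every local minimizer $u:B\to M$ has a representative that is continuous at one point at least.
\item[iii)] $\pi_1(M)=\dots=\pi_{n-2}(M)=0$ and $\kappa\le\frac n{n-1}$.
\end{itemize}
\end{theorem}

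For example, if $n=3$, the optimal bound for $M=\Sp^2$ is $q/p\le3/2$. No bound $\kappa>1$ works for $\Sp^1$, $\mathbb{RP}^2$ or $SO(3)$. More precisely, for $n=3$ and $q\le3p/2$, Theorems \ref{T:reg} and \ref{T:irr} show that a counterexample exists exactly when $p<2\le q$ and $\pi_1(M)\neq0$. The optimality in Theorem \ref{T:sharp} concerns bounds on the ratio; we do not determine the largest admissible $q$ for each fixed $p$.

Let us compare these statements with earlier work. The examples of Giaquinta \cite{Gi} and Marcellini \cite{Ma} show that even scalar minimizers may be unbounded if $q$ is far from $p$. For unconstrained vectorial problems, partial regularity was proved by Passarelli di Napoli and Siepe \cite{PS} for convex integrands. Schmidt \cite{Sc} proved it for strictly $W^{1,p}$-quasiconvex integrands when $q<p+\min\{2,p\}/(2n)$. For relaxed minimizers, Gmeineder and Kristensen \cite{GK} reached $q<\min\{\frac{np}{n-1},p+1\}$. Under \eqref{ell}, with $p\ge2$ and $n\ge3$, Sch\"affner \cite{Sch} obtained partial regularity for $q/p<1+\frac2{n-1}$. Bounded minimizers are higher differentiable under the dimension-free condition $2\le p\le q<p+2$, see \cite{CKP}. By Theorem \ref{T:irr}, neither of the last two ranges gives partial regularity under a manifold constraint, although all maps are then bounded.

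The constrained partial regularity theory with $p<q$ has been developed for integrands that depend on the gradient through $|Du|$. De Filippis and Mingione \cite{DM} treated sphere-valued minimizers of double phase integrals, and obstacle constraints are considered in \cite{DNP}. See also \cite{DF} for higher integrability in low dimension and \cite{ADP} for the Lavrentiev gap. We know of no earlier partial regularity theorem for the general constrained problem with $p<q$, even under \eqref{ell}. Everywhere discontinuous weakly harmonic maps were constructed by Rivi\`ere \cite{Ri}, but these are not minimizers.

The main difficulty in Theorem \ref{T:reg} is that projecting a variation $u+t\varphi$ back to $M$ may produce infinite energy. Hence no Euler--Lagrange system is available. We run the blow-up method of Evans \cite{Ev} and Acerbi--Fusco \cite{AF} using only $W^{1,q}$ competitors. As in \cite{FM,PS,Sc,GK}, they come from an extension operator that gains integrability. We bring them to $M$ either by the retraction of Hardt and Lin \cite{HL} or by homogeneous extension from a generic skeleton, in the manner of \cite{Lu,Be}.

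For Theorem \ref{T:irr} we use integrands that grow faster in one direction, as in \cite{Gi,Ma}. The boundary data contain a dense family of dipoles, a device taken from \cite{BCL,Ri}. The new point is that a logarithmic anisotropy already forces the topological singularities of the datum to pass through the whole domain.

Section \ref{S:aux} contains the extension lemmas. Theorems \ref{T:reg}, \ref{T:irr} and \ref{T:sharp} are proved in Sections \ref{S:reg}, \ref{S:irr} and \ref{S:sharp}, respectively.

\section{Auxiliary extension results}\label{S:aux}

Write $M_t:=\{z:\dist(z,M)\le t\}$. Fix $\delta>0$ and $\Pi\in C_c^\infty(\R^N;\R^N)$ such that $\Pi$ is the nearest point projection onto $M$ in $M_{4\delta}$.

For $s\ge1$ the function $h_s$ is convex and doubling. It is comparable with $|\xi|^2$ for $|\xi|\le1$ and with $|\xi|^s$ for $|\xi|\ge1$. We set $h_s^\lambda(\xi):=\lambda^{-2}h_s(\lambda\xi)$; this function has the same doubling constant as $h_s$.

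For $x\in B$ let $d(x):=1-|x|$ and $t(x):=(1-|x|^2)/4$, so that $d/4\le t\le d/2$. Given $g\in L^1(\partial B;\R^N)$, let $G(x):=g(x/|x|)$ and let $G_s$ be its standard mollification at scale $s$. For such $g$, and for $f\ge0$ on $\partial B$, define
\[
\cE g(x):=G_{t(x)}(x),\qquad
\cA f(x):=d(x)^{1-n}\int_{\partial B\cap B_{4d(x)}(x)}f\,d\mathcal H^{n-1}.
\]
The map $\cE g$ is smooth in $B$. The operator $\cE$ is linear, preserves constants, and is continuous from $L^1(\partial B)$ to $C^1_{\rm loc}(B)$. We denote by $D_\tau$ the tangential gradient and by $\mathcal M$ the maximal operator on $\partial B$.

\begin{lemma}\label{L:ext}
Let $1<s<\infty$. Then $\|\cA f\|_{L^{sn/(n-1)}(B)}\le C\|f\|_{L^s(\partial B)}$. If $g\in W^{1,s}(\partial B;\R^N)$, then $\cE g$ has trace $g$ and
\begin{equation}\label{pointwise}
|\cE g|\le C\cA|g|,\qquad |D\cE g|\le C\cA|D_\tau g|.
\end{equation}
If $g$ takes values in $M$, then also
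\begin{equation}\label{distance}
\dist(\cE g,M)\le Cd\,\cA|D_\tau g|\le Cd^{\,1-\frac{n-1}\sigma}\|D_\tau g\|_{L^\sigma(\partial B)}\qquad(\sigma\ge1).
\end{equation}
Finally, let $1<p<q\le\frac{np}{n-1}$, $\lambda_j\to0$ and $\sup_j\int_{\partial B}h_p^{\lambda_j}(f_j)<\infty$. Then the functions $h_q^{\lambda_j}(\cA f_j)$ are equi-integrable in $B$.
\end{lemma}

\begin{proof}
Let $\|f\|_{L^s}=1$. Then $\cA f(x)\le C\min\{\mathcal Mf(x/|x|),d(x)^{-(n-1)/s}\}$. Since
\[
\int_0^\infty\min\{a,\rho^{-(n-1)/s}\}^{\frac{sn}{n-1}}\,d\rho=\frac n{n-1}\,a^s,
\]
the first claim follows from the maximal theorem.

Suppose that $r(x)>0$ is $C$-Lipschitz and put $a(x):=\fint_{B_{r(x)}(x)}|DG|$. Differentiation under the integral and, for $M$-valued $g$, the Poincar\'e inequality give
\begin{equation}\label{variable}
|D(G_{r(x)}(x))|\le Ca(x),\qquad\dist(G_{r(x)}(x),M)\le Cr(x)a(x).
\end{equation}
For $r=t$, polar coordinates show that $a\le C\cA|D_\tau g|$, and likewise $|\cE g|\le C\cA|g|$. Together with H\"older's inequality, this proves \eqref{pointwise} and \eqref{distance}. The trace property is clear for smooth $g$ and follows in general by density.

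For the last claim split $f_j=f_j'+f_j''$, where $f'_j:=f_j\chi_{\{\lambda_jf_j\le1\}}$. The functions $f_j'$ are bounded in $L^2$, and $\lambda_j\cA f_j'\le C$. Hence $h_q^{\lambda_j}(\cA f_j')\le C(\cA f_j')^2$ is bounded in $L^{n/(n-1)}(B)$.

Next, $\int_{\partial B}(\lambda_jf_j'')^s\le C\lambda_j^2$ for $1\le s\le p$. For each $\sigma\in\{q,\min\{2,q\}\}$ there is $s\in(1,p]$ with $s<\sigma\le\frac{sn}{n-1}$. Indeed, take $s=p$ if $\sigma=q$, and take $\max\{1,2p/q\}<s<\min\{2,p\}$ if $\sigma=2<q$. It follows that
\[
\int_B(\lambda_j\cA f_j'')^\sigma\le C\lambda_j^{2\sigma/s}=o(\lambda_j^2).
\]
As $h_q(\xi)\le C(|\xi|^q+|\xi|^{\min\{2,q\}})$, we get $h_q^{\lambda_j}(\cA f_j'')\to0$ in $L^1(B)$.
\end{proof}

The alternatives in Theorem \ref{T:reg} enter its proof only through the following lemma.

\begin{lemma}\label{L:proj}
Let $1<p<q\le\frac{np}{n-1}$ and assume one of {\rm i)--iii)} in Theorem \ref{T:reg}. There are $\mu\in(0,2]$ and $\varepsilon_0,C>0$ with the following property. Let $g\in W^{1,p}(\partial B;M)$, let $\psi\in C^\infty(B;\R^N)$ be Lipschitz and vanish on $\partial B$, and suppose that
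\[
\|D_\tau g\|_{L^p(\partial B)}+\|D\psi\|_{L^\infty(B)}\le\varepsilon,\qquad0<\varepsilon\le\varepsilon_0 .
\]
Put $V:=\cE g+\psi$. Then there are $w\in W^{1,q}(B;M)$ with trace $g$ and a measurable set $Z\subset B$ such that $w=\Pi(V)$ in $B\setminus Z$ and
\begin{equation}\label{proj}
\int_Z(\varepsilon^q+|Dw|^q)\,dx\le C\varepsilon^{q+\mu}+C\int_{\{V\notin M_\delta\}}(\varepsilon^q+|DV|^q)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L:ext}, the map $V$ belongs to $W^{1,q}(B;\R^N)$ and has trace $g$.

\emph{Case} i). By \eqref{distance} with $\sigma=n-1$, we have $V\in M_\delta$ everywhere if $\varepsilon_0$ is small. Take $w:=\Pi(V)$, $Z:=\emptyset$ and $\mu:=2$.

\emph{Case} ii). We recall the retraction of \cite[Section 6]{HL}. Let $l:=\lfloor q\rfloor$ and divide $\R^N$ into a grid of cubes of diameter $\delta$. Set $R:=\Pi$ on the cubes that meet $M_{3\delta}$, and let $R$ be a constant point of $M$ on the cubes outside a large ball. Extend $R$ to the finitely many remaining cells by induction on their dimension. Up to dimension $l$ there is a Lipschitz extension into $M$, because $M$ is $(l-1)$-connected. In higher dimensions use the $0$-homogeneous extension from the centre of the cell.

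The result is a locally Lipschitz map $R:\R^N\setminus X\to M$, where $X$ is a compact subset of finitely many affine spaces of codimension $l+1$. Its local Lipschitz constant satisfies $\Lip R\le C(1+\dist(\cdot,X)^{-1})$.

Choose a smooth $\chi:\R^N\to[0,1]$ with $\chi=0$ in $M_\delta$ and $\chi=1$ outside $M_{2\delta}$. For $|b|<\delta$ put $R_b(z):=R(z+\chi(z)b)$. Then $R_b=\Pi$ in $M_\delta$ and $\Lip R_b\le C$ in $M_{2\delta}$. Since $q<l+1$,
\[
\fint_{\{|b|<\delta\}}(\Lip R_b(z))^q\,db\le C\qquad\text{for all }z\in\R^N.
\]
Let $Z:=\{V\notin M_\delta\}$. By the theorems of Fubini and Sard, we can choose $b$ so that $V+b$ is transversal to the affine spaces above and
\[
\int_Z(\Lip R_b(V))^q|DV|^q\le C\int_Z|DV|^q.
\]
The map $w:=R_b(V)$ is locally Lipschitz outside a relatively closed $\mathcal H^{n-1}$-null set, so $w\in W^{1,q}(B;M)$. It has trace $g$ because $|w-V|\le C\dist(V,M)$. Thus \eqref{proj} holds with $\mu:=2$.

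\emph{Case} iii). Here $p<n-1$. By \eqref{gapk} there are $\theta>1$ and $\gamma\in(0,1)$ with
\begin{equation}\label{theta}
\theta(p-k)\ge n-1-k+\gamma,\qquad\theta(q-p)\le1-\gamma .
\end{equation}
Let $t_0:=\Lambda\varepsilon^{p/(n-1-p)}$. We will choose first $\Lambda$ large and then $\varepsilon_0$ small. Define
\[
r(x):=t(x)\min\{1,d(x)/t_0\}^{\theta-1},\qquad W(x):=G_{r(x)}(x)+\psi(x),
\]
and let $a$ be as in \eqref{variable}. Then $|Dr|\le C$, and $W=V$ where $d\ge t_0$. The function $H(x):=\varepsilon+\mathcal M(|D_\tau g|)(x/|x|)$ satisfies $\|H\|_{L^p(\partial B)}\le C\varepsilon$ and
\begin{equation}\label{max}
\fint_{B_\rho(x)}|DG|\le CH(x')\qquad\text{if }\tfrac12\le|x|\le1,\quad\rho\le\tfrac14,\quad x'\in B_\rho(x).
\end{equation}

Subdividing Whitney cubes gives a locally finite triangulation of $B$ whose simplices have finitely many shapes. Each simplex $\sigma$ of positive dimension has diameter comparable with $\ell_\sigma:=\dist(\sigma,\partial B)$. Call $\sigma$ \emph{free} if $\dim\sigma>k$ and $\sigma$ meets $\{d<t_0\}$. The other simplices form a subcomplex. Let $\mathcal K$ be the family of non-free faces, of dimension at least $k$, of free simplices. For $\sigma\in\mathcal K$ we have $\ell_\sigma\le Ct_0$, and $r$ is comparable with $t_0(\ell_\sigma/t_0)^\theta$ on $\sigma$.

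At most $C\ell^{1-n}$ simplices have $\ell\le\ell_\sigma\le2\ell$. Moreover, the mean of $\fint_{O\sigma}H^p$ over $O\in SO(n)$ equals $\fint_{\partial B}H^p$. After rotating the triangulation we may therefore assume that
\begin{equation}\label{rotation}
\sum_{\sigma\in\mathcal K}(\ell_\sigma/t_0)^\gamma\,\ell_\sigma^{\,n-1}\fint_\sigma H^p\le C\varepsilon^p .
\end{equation}
Let $x\in\sigma\in\mathcal K$ with $\dim\sigma=k$. Average the $p$-th power of \eqref{max} over $x'\in\sigma\cap B_{r(x)}(x)$. By \eqref{rotation} and \eqref{theta},
\[
(ra)^p\le Cr^{p-k}\ell_\sigma^k\fint_\sigma H^p
\le C\varepsilon^pt_0^{p-n+1}\Big(\frac{\ell_\sigma}{t_0}\Big)^{\theta(p-k)-(n-1-k)-\gamma}
\le C\Lambda^{p-n+1}.
\]
In $\{d\ge t_0\}$ we have $(ra)^p\le Cd^{\,p-n+1}\varepsilon^p\le C\Lambda^{p-n+1}$ as well. These two bounds cover all non-free simplices, and $C$ does not depend on $\Lambda$. In view of \eqref{variable}, we can fix $\Lambda$ and $\varepsilon_0$ so that $W\in M_\delta$ and $ra\le1$ on all of them. In particular, $\Lip W\le C\min\{H,1/r\}$ on each $\sigma\in\mathcal K$. By \eqref{theta} and \eqref{rotation},
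\begin{equation}\label{skeleton}
\sum_{\sigma\in\mathcal K}\ell_\sigma^n\fint_\sigma(\Lip W)^q
\le Ct_0^{1+p-q}\sum_{\sigma\in\mathcal K}\Big(\frac{\ell_\sigma}{t_0}\Big)^{1-\theta(q-p)}\ell_\sigma^{\,n-1}\fint_\sigma H^p
\le Ct_0^{1+p-q}\varepsilon^p .
\end{equation}

Set $w:=\Pi(W)$ on the non-free simplices. Extend it to the free ones, by induction on their dimension, $0$-homogeneously from the barycentres. A free simplex has dimension at least $k+1>q$, so $\fint_\sigma|Dw|^q\le C\fint_{\partial\sigma}|D_\tau w|^q$. The map $w$ is locally Lipschitz outside a locally finite union of simplices of codimension $k+1\ge2$.

Let $Z$ be the union of the free $n$-simplices. Then $|Z|\le Ct_0$ and $w=\Pi(V)$ outside $Z$. From \eqref{skeleton} we get $w\in W^{1,q}(B;M)$ and
\[
\int_Z(\varepsilon^q+|Dw|^q)\le C\varepsilon^qt_0+Ct_0^{1+p-q}\varepsilon^p\le C\varepsilon^{q+\mu},\qquad
\mu:=\min\Big\{2,\frac{np-(n-1)q}{n-1-p}\Big\}.
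\]
Here $\mu>0$, because $q-p<\frac{p-k}{n-1-k}<\frac p{n-1}$.

It remains to identify the trace. Let $\Delta\subset\{d<t_0\}$ be an $n$-simplex. For almost every $x\in\Delta$ we have $w(x)=\Pi(W(x'))$, where $x'$ lies in a $k$-face $\sigma$ of $\Delta$. Put $H_\sigma:=(\fint_\sigma H^p)^{1/p}$ and choose $x''\in\sigma$ with $H(x'')\le H_\sigma$. Since $p>k$, Morrey's inequality gives $|W(x')-W(x'')|\le C\ell_\sigma H_\sigma$. Summing the Poincar\'e inequality over dyadic balls and using \eqref{max}, we get $|W(x'')-G(x)|\le C\ell_\sigma(H(x'')+H(x))$. Hence
\[
|w(x)-G(x)|\le2|W(x')-G(x)|\le C\ell_\sigma(H_\sigma+H(x)).
\]
By \eqref{rotation}, it follows that $\int_{\{d<\rho\}}|w-G|^p=O(\rho^{p+1-\gamma})=o(\rho)$ as $\rho\to0$. Thus $w$ has trace $g$.
\end{proof}

\section{Proof of Theorem \ref{T:reg}}\label{S:reg}

If $q=p$, we can increase $q$ slightly without affecting the hypotheses. So we assume $p<q$. Let $u$ be a local minimizer, write $(Du)_{x,r}$ for the mean of $Du$ over $B_r(x)$, and set
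\[
E(x,r):=\fint_{B_r(x)}h_p\big(Du-(Du)_{x,r}\big)\,dy .
\]
The theorem will follow from a decay estimate for this excess.

\begin{lemma}\label{L:decay}
Let $K>1$ and $0<\beta<\mu$, with $\mu$ as in Lemma \ref{L:proj}. There is $C_*$ such that for every $\tau\in(0,\frac14)$ there is $\varepsilon>0$ with the following property. If $B_r(x)\Subset\Omega$, $|(Du)_{x,r}|\le K$ and $E(x,r)+r^\beta\le\varepsilon$, then
\[
E(x,\tau r)\le C_*\tau^2\big(E(x,r)+r^\beta\big).
\]
\end{lemma}

We prove the lemma by contradiction in the next four subsections. The constant $C_*$ is fixed at the end.

\subsection{The blow-up sequence}
Suppose that there are balls $B_{r_j}(x_j)\Subset\Omega$ such that $A_j:=(Du)_{x_j,r_j}$ satisfies $|A_j|\le K$ and
\begin{equation}\label{contra}
\lambda_j^2:=E(x_j,r_j)+r_j^\beta\to0,\qquad E(x_j,\tau r_j)>C_*\tau^2\lambda_j^2 .
\end{equation}
Then $r_j^\mu/\lambda_j^2\to0$ and $r_j/\lambda_j\to0$. Let $a_j$ be the mean of $u$ over $B_{r_j}(x_j)$, and define $u_j$ and $v_j$ in $B$ by
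\[
u_j(y):=u(x_j+r_jy)=a_j+r_jA_jy+r_j\lambda_jv_j(y).
\]
We abbreviate $h^j_s:=h_s^{\lambda_j}$. Both $v_j$ and $Dv_j$ have mean zero, and $\fint_Bh_p^j(Dv_j)\le1$. Applying Jensen's inequality to $|v_j(y)|\le C\int_B|Dv_j(z)||y-z|^{1-n}\,dz$, we obtain
\begin{equation}\label{bound}
\int_Bh^j_p(|v_j|+|Dv_j|)\le C .
\end{equation}
Splitting at the level $1/\lambda_j$ shows that $|v_j|+|Dv_j|$ is the sum of a sequence bounded in $L^2$ and a sequence tending to $0$ in $L^1$. Along a subsequence, therefore, $A_j\to A$ and $v_j\to v$ weakly in $W^{1,1}(B)$ and strongly in $L^1(B)$. Moreover, $\|v\|_{W^{1,2}(B)}\le C$, and $v$ and $Dv$ have mean zero.

Put $F_{A'}(\xi):=F(A'+\xi)-F(A')-DF(A')\xi$. Taylor's formula for $|\xi|\le1$ and \eqref{growth} for $|\xi|\ge1$ give
\begin{equation}\label{shift}
-Ch_p(\xi)\le F_{A'}(\xi)\le Ch_q(\xi)\qquad\text{if }|A'|\le K+1 .
\end{equation}
The integrands $F_j(\xi):=\lambda_j^{-2}F_{A_j}(\lambda_j\xi)$ thus satisfy $|F_j|\le Ch_q^j$. They converge in $C^1_{\rm loc}$ to $Q(\xi):=\frac12D^2F(A)[\xi,\xi]$.

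Next we linearize the constraint. We have $\dist(a_j,M)\le\fint_B|u_j-a_j|\le Cr_j$. Let $b_j:=\Pi(a_j)$ and let $P_j:=D\Pi(b_j)$, which is the orthogonal projection onto $T_{b_j}M$. We may assume that $P_j$ converges to the projection $P$ onto a subspace $T$. For $z\in M$ we have $|(I-P_j)(z-b_j)|\le C\min\{|z-b_j|,|z-b_j|^2\}$. Hence
\[
\frac{|(I-P_j)(u_j-b_j)|}{r_j\lambda_j}\le C\frac{r_j}{\lambda_j}+C|v_j|\min\{1,r_j\lambda_j|v_j|\}\to0\qquad\text{in }L^1(B).
\]
This means that the affine maps $(r_j\lambda_j)^{-1}(I-P_j)(a_j-b_j+r_jA_jy)$ converge in $L^1(B)$ to $-(I-P)v$. The limit is affine, with mean zero and mean gradient zero, so it vanishes. Thus
\begin{equation}\label{tangent}
v\in W^{1,2}(B;T),\qquad\lambda_j^{-1}(I-P_j)A_j\to0 .
\end{equation}

We call a ball $U\Subset B$ \emph{good} for a subsequence if, along that subsequence, $v_j\in W^{1,p}(\partial U)$, $v\in W^{1,2}(\partial U)$ and
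\[
v_j\to v\ \text{ in }L^1(\partial U),\qquad\sup_j\int_{\partial U}h_p^j(|v_j|+|D_\tau v_j|)<\infty .
\]
Given $y_0\in B$ and any subsequence, for almost every $\rho<1-|y_0|$ the ball $B_\rho(y_0)$ is good for a further subsequence. This follows from \eqref{bound}, Fubini's theorem and Fatou's lemma.

On a good ball we use the rescaled operator $\cE$. Then $\cE v_j\to\cE v$ in $C^1_{\rm loc}(U)$. By Lemma \ref{L:ext}, we have $\cE v\in v+W_0^{1,2}(U;T)$, and
\begin{equation}\label{equi}
h_q^j(|\cE v_j|+|D\cE v_j|)\ \text{ is equi-integrable in }U.
\end{equation}

\subsection{An upper bound for the energy}
We claim that, along a subsequence for which $U$ is good,
\begin{equation}\label{upper}
\limsup_{j\to\infty}\int_UF_j(Dv_j)\le\int_UQ(Dz)\qquad\text{for all }z\in v+W_0^{1,2}(U;T).
\end{equation}
By density we may take $z=\cE v+\varphi$ with $\varphi\in C_c^\infty(U;T)$. In this subsection the constants may depend on $U$, $\varphi$ and the subsequence. Put $z_j:=\cE v_j+\varphi$ and
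\[
V_j:=a_j+r_jA_jy+r_j\lambda_jz_j=\cE u_j+\psi_j,\qquad\psi_j:=r_jA_j(y-\cE y)+r_j\lambda_j\varphi .
\]
The functions $e_j:=h_q^j(1+|z_j|+|Dz_j|)$ are equi-integrable by \eqref{equi}. Also, $\psi_j$ vanishes on $\partial U$ and $\|D_\tau u_j\|_{L^p(\partial U)}+\|D\psi_j\|_{L^\infty(U)}\le Cr_j$. Let $w_j$ and $Z_j$ be given by Lemma \ref{L:proj} with $\varepsilon=Cr_j$, and write $w_j=a_j+r_jA_jy+r_j\lambda_j\tilde z_j$. The maps $\tilde z_j$ and $v_j$ have the same trace, so $\int_UD\tilde z_j=\int_UDv_j$. The minimality of $u$ therefore gives
\begin{equation}\label{minimal}
\int_UF_j(Dv_j)\le\int_UF_j(D\tilde z_j).
\end{equation}

Almost everywhere outside $Z_j$, the gradient $D\tilde z_j$ equals
\[
\Theta_j:=\lambda_j^{-1}\big(D\Pi(V_j)-P_j\big)A_j-\lambda_j^{-1}(I-P_j)A_j+D\Pi(V_j)Dz_j .
\]
Now $|D\Pi(V_j)-P_j|\le C|V_j-b_j|\le Cr_j(1+\lambda_j|z_j|)$. Together with \eqref{tangent}, this shows that $|\Theta_j|\le C(1+|z_j|+|Dz_j|)$ and that $\Theta_j\to PDz=Dz$ pointwise in $U$. Thus $|F_j(\Theta_j)|\le Ce_j$, and Vitali's theorem yields $F_j(\Theta_j)\to Q(Dz)$ in $L^1(U)$.

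On $N_j:=\{V_j\notin M_\delta\}$ we have $\lambda_j|z_j|\ge1$ for large $j$. Hence $\lambda_j^{-2}(1+r_j^{-q}|DV_j|^q)\le Ce_j$ there, and in particular $|N_j|\le C\lambda_j^2$. By \eqref{proj},
\[
|Z_j|+\int_{Z_j}|F_j(D\tilde z_j)|\le\frac C{\lambda_j^{2}}\int_{Z_j}\big(1+r_j^{-q}|Dw_j|^q\big)\le C\frac{r_j^\mu}{\lambda_j^2}+C\int_{N_j}e_j\to0 .
\]
The right-hand side of \eqref{minimal} therefore tends to $\int_UQ(Dz)$, which proves \eqref{upper}.

\subsection{A Caccioppoli inequality in the limit}
We show that for all balls $U\Subset B$ and all $\Xi\in\R^{N\times n}$,
\begin{equation}\label{cacc}
\limsup_{j\to\infty}\int_Uh_p^j(Dv_j-\Xi)\le C\int_U|Dv-\Xi|^2,
\end{equation}
where $C$ depends only on $n$, $N$, $F$ and $K$. It suffices to prove this along a subsequence for which $U=B_\rho(y_0)$ is good. Indeed, one can first pass to a subsequence realizing the upper limit, and then approximate the radius from above by good radii.

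Let $l$ be the affine map with $Dl=\Xi$ and $\int_U(v-l)=0$, and let $U':=B_{3\rho/2}(y_0)$. Let $\iota$ be the reflection $y_0+s\omega\mapsto y_0+(2\rho-s)\omega$, where $|\omega|=1$. Choose $\zeta\in C_c^\infty(U')$ with $\zeta=1$ in $U$, $0\le\zeta\le1$ and $|D\zeta|\le C/\rho$. For $\varphi\in C_c^\infty(U'\setminus\overline U;\R^N)$ define $\phi_j\in W_0^{1,p}(U';\R^N)$ by
\[
\phi_j:=v_j-l\ \text{ in }U,\qquad\phi_j:=\zeta\,\big((\cE v_j-l)\circ\iota\big)+\varphi\ \text{ in }U'\setminus U .
\]
Define $\phi$ in the same way, with $v$ in place of $v_j$. For large $j$, condition \eqref{qc} at $A_j+\lambda_j\Xi$, tested with $\lambda_j\phi_j$, gives
\[
\nu_{K+1}\int_Uh_p^j(Dv_j-\Xi)\le\int_{U'}\big(F_j(\Xi+D\phi_j)-F_j(\Xi)\big).
\]
In $U$ we use \eqref{upper} with $z=v$. In $U'\setminus U$ we use \eqref{equi} and Vitali's theorem. The upper limit of the right-hand side is then at most
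\[
\int_{U'}\big(Q(\Xi+D\phi)-Q(\Xi)\big)=\int_{U'}Q(D\phi)\le C\int_{U'}|D\phi|^2.
\]
By varying $\varphi$, we can make $\phi$ approach $\zeta\,((v-l)\circ\iota)$ in $W^{1,2}(U'\setminus\overline U)$. The Poincar\'e inequality now gives \eqref{cacc}.

\subsection{The limit problem}
Pass to a subsequence for which some ball $U=B_\rho(0)$ with $\rho>\frac12$ is good. Cover $U$ by the cubes of a fine grid. On each cube let $\Xi$ be the mean of $Dv$ over the circumscribed ball. Let $\eta$ be the sum, over these balls $U_i$, of $\int_{U_i}|Dv-\fint_{U_i}Dv|^2$. The balls have bounded overlap, so $\eta\to0$ as the mesh tends to $0$. By \eqref{cacc},
\[
\int_U|Dv-\Xi|^2+\limsup_{j\to\infty}\int_Uh_p^j(Dv_j-\Xi)\le C\eta .
\]
For a fixed grid and large $j$, the lower bound in \eqref{shift} at $A_j+\lambda_j\Xi$ reads
\[
F_j(Dv_j)\ge F_j(\Xi)+DF_j(\Xi)(Dv_j-\Xi)-Ch_p^j(Dv_j-\Xi).
\]
Integrating and using the weak convergence of $Dv_j$, we find
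\[
\liminf_{j\to\infty}\int_UF_j(Dv_j)\ge\int_U\big(Q(Dv)-Q(Dv-\Xi)\big)-C\eta\ge\int_UQ(Dv)-C\eta .
\]
Let $\eta\to0$ and compare with \eqref{upper}. It follows that $v$ minimizes $\int_UQ(Dz)$ in $v+W_0^{1,2}(U;T)$.

Linearizing \eqref{qc} gives $\int Q(D\varphi)\ge\frac p2\nu_K\int|D\varphi|^2$ for $\varphi\in C_c^\infty(B;\R^N)$. Hence $v$, as a map into $T$, solves a constant coefficient system that satisfies the Legendre--Hadamard condition. The interior estimates for such systems give $\sup_{B_{1/4}}|D^2v|\le C$. Now apply \eqref{cacc} in $B_\tau$ with $\Xi=Dv(0)$:
\[
\limsup_{j\to\infty}\frac{E(x_j,\tau r_j)}{\lambda_j^2}\le C\limsup_{j\to\infty}\fint_{B_\tau}h_p^j\big(Dv_j-Dv(0)\big)\le C_0\tau^2 .
\]
The constant $C_0$ depends neither on $\tau$ nor on the sequence. With $C_*:=C_0+1$ this contradicts \eqref{contra}, and Lemma \ref{L:decay} is proved.

\subsection{Iteration}
Let $0<2\alpha<\beta<\mu$, and choose $\tau$ with $C_*\tau^2+\tau^\beta\le\tau^{2\alpha}$. Put $\Psi(x,r):=E(x,r)+r^\beta$. Under its hypotheses, Lemma \ref{L:decay} gives $\Psi(x,\tau r)\le\tau^{2\alpha}\Psi(x,r)$. If $\Psi(x,r)\le1$, Jensen's inequality also gives
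\[
\tau^n|(Du)_{x,\tau r}-(Du)_{x,r}|\le\fint_{B_r(x)}|Du-(Du)_{x,r}|\le C\Psi(x,r)^{1/2}.
\]
Suppose that $|(Du)_{x,r}|<K-1$ and that $\Psi(x,r)$ is below a sufficiently small threshold. By induction, $|(Du)_{x,\tau^ir}|\le K$ and $\Psi(x,\tau^ir)\le\tau^{2\alpha i}\Psi(x,r)$ for all $i$. The two initial conditions are open in $x$, so Campanato's theorem shows that $Du$ is $C^{0,\alpha}$ near $x$. They hold, for suitable $K$ and $r$, at every $L^p$-Lebesgue point of $Du$. Hence $u$ is $C^1$ in an open set $\Omega_0$ of full measure.

Finally, repeat the argument in a ball compactly contained in $\Omega_0$. There $u$ is Lipschitz, so $\|D_\tau u_j\|_{L^{n-1}(\partial U)}\le Cr_j$. This is all that case i) of Lemma \ref{L:proj} uses, and we may now take $\mu=2$. Therefore $u\in C^{1,\alpha}_{\rm loc}(\Omega_0;M)$ for every $\alpha<1$. \qed

\section{Proof of Theorem \ref{T:irr}}\label{S:irr}

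Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and
\[
\Phi''(s)=(1+s^2)^{\frac{k-1}2}\big(\log(e+s^2)\big)^{-1-\frac1k}.
\]
This function is smooth, even and doubling. Both $\Phi'(s)/s$ and $\Phi(s)/s^2$ are comparable with $\Phi''(s)$. In particular,
\begin{equation}\label{vortex}
\int_{\{x\in\R^{k+1}:\,|x|<1\}}\Phi(1/|x|)\,dx<\infty .
\end{equation}
Our integrand is
\begin{equation}\label{integrand}
F(\xi):=\Phi(|\xi|)+h_{k+1}(\xi e_{k+2})+h_q(S\xi),
\end{equation}
where $\xi e_{k+2}$ is the $(k+2)$-th column of $\xi$ and $S$ is a linear map defined on $\R^N$, to be chosen below. The Hessian of the first term has eigenvalues $\Phi''(|\xi|)$ and $\Phi'(|\xi|)/|\xi|$, and the other two terms are convex. Since $p<k+1\le q$, the integrand is smooth and satisfies \eqref{ell}.

It is enough to work in the cylinder
\[
\mathcal C:=\{(x,t)\in\R^{k+1}\times\R:\ |x|<1,\ |t|<1\}.
\]
Indeed, suppose that $u$ minimizes the energy in $\mathcal C$ for its own boundary values. Regard it as a map on $\mathcal C\times(-1,1)^{n-k-2}\supset B$ that does not depend on the additional variables. Replacing the last $n-k-2$ columns of $\xi$ by zero does not increase $F(\xi)$. Comparing slice by slice, we see that $u$ is a local minimizer in $B$.

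\subsection{The boundary datum}

\begin{lemma}\label{L:datum}
For every $\varepsilon>0$ there is $\phi\in W^{1,1}_{\rm loc}(\R^{k+1};\Sp^k)$ with $\int\Phi(|D\phi|)\le\varepsilon$ and the following property. For every open ball $U\subset\R^{k+1}$ there are $z\in U$, a rotation $O$ and a set of radii $\rho$ of positive measure such that $\partial B_\rho(z)\subset U$ and $\phi(x)=O(x-z)/\rho$ on $\partial B_\rho(z)$.
\end{lemma}

\begin{proof}
Choose a smooth $f_0:\R^{k+1}\to\R^{k+1}$ with $f_0(x)=x$ for $|x|\le\frac14$ and $f_0(x)=e_1$ for $|x|\ge\frac12$. Let $b$ be a small regular value of $f_0$, and put $f(x):=f_0(x+b)-b$. Then $f$ has finitely many zeros, all nondegenerate. The map $\vartheta:=f/|f|$ is constant for $|x|\ge1$ and equals $x/|x|$ in some ball $B_{c_0}(0)$ with $c_0<1$. It satisfies $|D\vartheta|\le C/\dist(\cdot,f^{-1}(0))$.

Enumerate the balls with rational centre and radius as $U_1,U_2,\dots$. Starting from a constant $\phi_0$, we construct maps $\phi_j$, each locally Lipschitz outside a finite set. Choose $\overline B_{2r_j}(z_j)\subset U_j$ disjoint from the exceptional set of $\phi_{j-1}$. Put $\phi_j:=\phi_{j-1}$ outside this ball and, for $|\omega|=1$,
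\[
\phi_j(z_j+s\omega):=\begin{cases}\phi_{j-1}(z_j+2(s-r_j)\omega),&r_j\le s\le2r_j,\\ O_j\vartheta(s\omega/r_j),&s<r_j.\end{cases}
\]
Here the rotation $O_j$ takes the outer value of $\vartheta$ to $\phi_{j-1}(z_j)$. By \eqref{vortex}, we can take $r_j$ so small that $\int_{B_{2r_j}(z_j)}\Phi(|D\phi_j|)\le2^{-j}\varepsilon$. We also require $r_j\le c_0r_{j-1}/10$, where $r_0:=1$.

At almost every point the sequence $\phi_j$ is eventually constant. By lower semicontinuity, its limit $\phi$ satisfies the energy bound. For fixed $j$, the radii $\rho$ for which $\partial B_\rho(z_j)$ meets a later ball $B_{2r_i}(z_i)$ form a set of measure at most $\sum_{i>j}4r_i<c_0r_j/2$. For all other $\rho<c_0r_j$ we have $\phi(x)=O_j(x-z_j)/\rho$ on $\partial B_\rho(z_j)$.
\end{proof}

\subsection{Propagation of singularities}
The next lemma uses only finiteness of the energy. As in \cite{BN}, homotopies are produced by averaging and projecting. Here the averages are taken over slightly elongated cells.

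\begin{lemma}\label{L:rigid}
Let $Y$ be a smooth compact submanifold of a Euclidean space, without boundary, and let $\gamma:\Sp^k\to Y$ be smooth and not homotopic to a constant. Let $\phi$ be as in Lemma \ref{L:datum}. Suppose that $w\in W^{1,1}_{\rm loc}(\R^{k+2};Y)$ satisfies
\[
w(x,t)=\gamma(\phi(x))\ \text{ outside }\mathcal C,\qquad\int_{\mathcal C}\big(\Phi(|Dw|)+|w_t|^{k+1}\big)<\infty .
\]
Then the essential oscillation of $w$ on every nonempty open subset of $\mathcal C$ is at least $\delta_Y$, where $\delta_Y>0$ depends only on $Y$.
\end{lemma}

\begin{proof}
Choose $\delta_Y$ so that the nearest point projection $\Pi_Y$ is continuous on $\{\dist(\cdot,Y)\le\delta_Y\}$. Suppose that the claim fails. Then $|w-y_0|\le\delta_Y$ almost everywhere in $U\times I\subset\mathcal C$, for some ball $U$, some open interval $I$ and some $y_0\in Y$.

By Lemma \ref{L:datum} and Fubini's theorem, there is a sphere $\Sigma=\partial B_\rho(z)\subset U$ with the following properties. The restriction of $w$ to $\Sigma\times(-3,2)$ is in $W^{1,1}$ and
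\begin{equation}\label{slice}
\int_{\Sigma\times(-3,2)}\big(\Phi(|D_\tau w|)+|w_t|^{k+1}\big)<\infty,
\end{equation}
where $D_\tau$ is the gradient along $\Sigma$. Moreover, almost everywhere on this cylinder, $w(x,t)=\gamma(O(x-z)/\rho)$ for $t<-1$ and $|w-y_0|\le\delta_Y$ for $t\in I$.

For large $j$ put
\[
\rho_j:=2^{-j},\qquad s_j:=j^{1/k}2^{-j}.
\]
Let $w_j(x,t)$ be the mean of $w$ over the cell $(\Sigma\cap B_{\rho_j}(x))\times(t-s_j,t+s_j)$. The map $w_j$ is continuous on $\Sigma\times[-2,1]$, and $w_j(x,-2)\to\gamma(O(x-z)/\rho)$ uniformly. For fixed $t_1\in I$ and large $j$, the map $w_j(\cdot,t_1)$ takes values in the convex set $\overline B_{\delta_Y}(y_0)$, on which $\Pi_Y$ is continuous.

If $\dist(w_j,Y)\le\delta_Y$ held everywhere for some large $j$, then $\Pi_Y(w_j)$ would show that $\gamma$ is homotopic to a constant. So for each large $j$ there is a cell $R_j$ such that, by the Poincar\'e inequality,
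\[
\delta_Y<\fint_{R_j}\Big|w-\fint_{R_j}w\Big|\le C\fint_{R_j}\big(\rho_j|D_\tau w|+s_j|w_t|\big).
\]
Thus, for some $c>0$ independent of $j$, either $\fint_{R_j}\rho_j|D_\tau w|\ge2c$ or $\fint_{R_j}s_j|w_t|\ge2c$. Define
\[
\alpha_j:=\rho_j^{-k}j^{-1-\frac1k}\int_{\{|D_\tau w|>c/\rho_j\}}|D_\tau w|,\qquad
\beta_j:=s_j^{-k}\int_{\{|w_t|>c/s_j\}}|w_t|,
\]
where the integrals are over subsets of $\Sigma\times(-3,2)$. The measure of $R_j$ is comparable with $\rho_j^ks_j$. The first alternative therefore gives $\alpha_j\ge c'j^{-1-1/k}s_j/\rho_j=c'/j$. The second gives $\beta_j\ge c'(\rho_j/s_j)^k=c'/j$. Hence $\sum_j(\alpha_j+\beta_j)=\infty$.

On the other hand, the weights in $\alpha_j$ and $\beta_j$ grow geometrically for large $j$. Consequently, for every $a\ge0$,
\[
a\sum_{j:\,c/\rho_j<a}\rho_j^{-k}j^{-1-\frac1k}\le C(1+\Phi(a)),\qquad a\sum_{j:\,c/s_j<a}s_j^{-k}\le Ca^{k+1}.
\]
By \eqref{slice} we get $\sum_j(\alpha_j+\beta_j)<\infty$, a contradiction.
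\end{proof}

\subsection{The case $q\ge k+1$ and $\pi_k(M)\ne0$}
Take $S=0$ in \eqref{integrand}. Choose a smooth $\gamma:\Sp^k\to M$ that is not homotopic to a constant, and put $u_0(x,t):=\gamma(\phi(x))$. This map has finite energy in $\mathcal C$, since $F(Du_0)\le C\Phi(|D\phi|)$.

The integrand is convex and $p$-coercive. The direct method therefore gives a minimizer $u$ among the $M$-valued maps in $u_0+W_0^{1,p}(\mathcal C;\R^N)$. Extend $u$ by $u_0$ outside $\mathcal C$. As $h_s(\xi)\ge|\xi|^s$ for $s\ge2$, Lemma \ref{L:rigid} applies with $Y=M$ and $w=u$. This proves the theorem in case i).

\subsection{The case $q>k+2$ and $\dim M\ge k+1$}
We use the last term in \eqref{integrand} to keep the minimizer close to a $k$-sphere in $M$.

Let $y_*$ maximize $|y|$ on $M$. Then $y_*\perp T_{y_*}M$ and
\[
f(y):=y_*\cdot(y_*-y)\ge\tfrac12|y-y_*|^2\qquad\text{for }y\in M .
\]
Let $\tau_1,\dots,\tau_m$ be an orthonormal basis of $T_{y_*}M$, and set
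\[
S'y:=(y\cdot\tau_1,\dots,y\cdot\tau_{k+1}),\qquad Sy:=(y\cdot y_*,\,y\cdot\tau_{k+2},\dots,y\cdot\tau_m).
\]
The functions $y\cdot\tau_i$ are local coordinates on $M$ centred at $y_*$. In these coordinates $f$ has a nondegenerate minimum at the origin.

Fix a small $c_1>0$ and put $\sigma_0:=(|y_*|^2-c_1,0,\dots,0)$. The set $M\cap\{Sy=\sigma_0\}$ lies in the coordinate patch. It is the level set $\{f=c_1\}$ in the plane of the first $k+1$ coordinates, hence a smooth radial graph over $\Sp^k$. So it is parametrized by a smooth $\gamma:\Sp^k\to M$ with
\[
S\gamma(\omega)=\sigma_0,\qquad\frac{S'\gamma(\omega)}{|S'\gamma(\omega)|}=\omega .
\]
By compactness there is $\eta>0$ such that $|S'y|\ge\eta$ whenever $y\in M$ and $|Sy-\sigma_0|\le\eta$.

Let $u_0(x,t):=\gamma(\phi(x))$, with $\phi$ given by Lemma \ref{L:datum} for a small $\varepsilon$. As before, let $u$ be a minimizer with boundary values $u_0$, extended by $u_0$. The last two terms of $F(Du_0)$ vanish, so
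\[
\int_{\mathcal C}|D(Su)|^q\le\int_{\mathcal C}F(Du)\le\int_{\mathcal C}F(Du_0)\le C\varepsilon .
\]
Now $Su=\sigma_0$ outside $\mathcal C$ and $q>k+2$. If $\varepsilon$ is small enough, Morrey's inequality gives $|Su-\sigma_0|\le C\varepsilon^{1/q}\le\eta$. Thus $|S'u|\ge\eta$ almost everywhere.

The map $w:=S'u/|S'u|$ satisfies $|Dw|\le C|Du|$ and $|w_t|\le C|u_t|$, and it equals $\phi$ outside $\mathcal C$. Lemma \ref{L:rigid}, applied with $Y=\Sp^k$ and the identity map, bounds its oscillation from below on every nonempty open subset of $\mathcal C$. Since $w$ is a Lipschitz function of $u$, the same is true for $u$. This proves the theorem in case ii). \qed

\section{Proof of Theorem \ref{T:sharp}}\label{S:sharp}

Statement i) implies ii), because for $F\ge0$ condition \eqref{ell} implies \eqref{growth} and \eqref{qc}.

Assume iii), and let $1<p\le q\le\kappa p$. If $p\ge n-1$, case i) of Theorem \ref{T:reg} applies. If $p<n-1$, then $q<n$. Every integer $i\le q-1$ is then at most $n-2$, and case ii) of that theorem applies. This proves i).

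Finally, assume ii). Suppose that $\pi_k(M)\ne0$ for some $k$ with $1\le k\le n-2$. Take $q=k+1$ and $p\in(1,q)$ with $q\le\kappa p$. Then case i) of Theorem \ref{T:irr} gives a local minimizer none of whose representatives has a point of continuity. This contradicts ii), so $M$ is $(n-2)$-connected.

In particular $M$ is orientable, and its top integral homology group is nontrivial. By the Hurewicz theorem, $\dim M\ge n-1$. If $\kappa>\frac n{n-1}$, we can choose $1<p<n-1$ and $q>n$ with $q\le\kappa p$. Case ii) of Theorem \ref{T:irr}, with $k=n-2$, again contradicts ii). Hence $\kappa\le\frac n{n-1}$, and iii) holds. \qed

\end{document}
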